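\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\newcommand\norm[1]{\left\lVert#1\right\rVert}
\newcommand\EE{\mathbb E}
\newcommand\NN{\mathbb N}

\title[Fluctuations of nonlinear ergodic averages]{Fluctuations of nonlinear ergodic averages\\ in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Ces\`aro means of an odd nonexpansive map converge strongly in every uniformly convex Banach space, with a uniform bound on the number of fluctuations. The bound is polynomial in $L^p$ and of optimal order in Hilbert space. For asymptotically isometric orbits, we improve a rate of metastability due to Anton Freund and Ulrich Kohlenbach, so that the number of iterations has optimal order.
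\end{abstract}

\maketitle

\section{Introduction}

Let $X\neq\{0\}$ be a uniformly convex real Banach space, and let $T:C\to C$ be a nonexpansive map on a closed convex set $C\subseteq X$. We fix a point $x\in C$ and write
\begin{equation*}
x_k:=T^kx,\qquad S_nx:=\frac1n\sum_{k=0}^{n-1}T^kx,\qquad\alpha_n^i:=\norm{x_n-x_{n+i}}.
\end{equation*}
Even when $T$ has a fixed point and $X$ is a Hilbert space, the means $S_nx$ can fail to converge strongly (see~\cite{BT} for recent examples). Our starting point is a sufficient condition found by K.~Kobayasi and I.~Miyadera:

\begin{theorem}[\cite{KM}]\label{thm:KM}
If $T$ has a fixed point and $\lim_n\alpha_n^i$ exists uniformly in~$i$, then $S_nT^kx$ converges for $n\to\infty$ to a fixed point of $T$, uniformly in $k$.
\end{theorem}

A.~Freund and U.~Kohlenbach~\cite{FK} have made this theorem quantitative. Their bound depends on a rate of metastability for the hypothesis on the $\alpha_n^i$ (asymptotic isometry). The main examples where such a rate is available involve Wittmann's condition
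\begin{equation}\label{eq:W}\tag{W}
\norm{Ty+Tz}\leq\norm{y+z}\quad\text{for all }y,z\in C,
\end{equation}
which holds when $T$ is odd on $C=-C$. In Hilbert space, strong convergence of the means is due to J.-B.~Baillon~\cite{Baillon} for odd maps and to R.~Wittmann~\cite{Wittmann} under~(\ref{eq:W}), and P.~Safarik~\cite{Safarik} has given a rate of metastability. In Banach spaces, the results of~\cite{BBR,Kohlenbach,FK} on such maps assume in addition that $\norm{x_{n+1}-x_n}\to0$. That assumption makes the iterates themselves converge, so that no averaging is needed. We show that it can be removed:

\begin{theorem}\label{thm:main}
If $T$ satisfies~\textup{(\ref{eq:W})}, then $S_nT^kx$ converges for $n\to\infty$ to a fixed point of $T$, uniformly in $k$. The number of $\varepsilon$-fluctuations of $(S_nx)$ has an explicit bound that depends only on $\norm x/\varepsilon$ and a modulus of uniform convexity.
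\end{theorem}

To our knowledge, even the first sentence is new. It is not a case of Theorem~\ref{thm:KM}, since (\ref{eq:W}) does not imply asymptotic isometry (Remark~\ref{rem:not-isometric}). As usual, a sequence $(s_n)$ has $m$ many $\varepsilon$-fluctuations if there are indices $n_1<n_1'\leq\ldots\leq n_m<n_m'$ with $\lVert s_{n_i'}-s_{n_i}\rVert\geq\varepsilon$ for all~$i$. A bound on $m$ is stronger information than a rate of metastability (see~\cite{AR,KS}).

We now fix the quantitative data. From here on we assume
\begin{equation}\label{eq:normalized}
\norm{Ty}\leq\norm y\leq1\quad\text{for all }y\in C.
\end{equation}
If $T$ has a fixed point $f$, this is achieved by moving $f$ to the origin, intersecting $C$ with a ball and rescaling. Under~(\ref{eq:W}) no translation is needed, as one sees by taking $y=z$. Thus $\varepsilon$ is measured in units of $\norm{x-f}$ or $\norm x$, respectively. Uniform convexity will be witnessed by a function $\eta:(0,1]\to(0,\infty)$ with
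\begin{equation}\label{eq:eta}
D(y,z):=\frac{\norm y^2+\norm z^2}2-\norm{\frac{y+z}2}^2\geq\eta(s)\quad\text{if }\norm y,\norm z\leq1,\ \norm{y-z}\geq s.
\end{equation}
Up to absolute constants in the argument and the value, $\eta$ can be taken to be the usual modulus of convexity (see~\cite[Section~1.e]{LT}). Taking $z=-y$ shows $\eta(s)\leq s^2/4$. We speak of power type $p\geq2$ if $\eta(s)$ is a constant multiple of $s^p$.

Let $\varepsilon\in(0,1]$. An interval $[M,N]$ of positive integers is called \emph{$\varepsilon$-stable} if
\begin{equation}\label{eq:stable}
\norm{T^lS_mT^jx-S_nT^kx}<\varepsilon\quad\text{for all }m,n\in[M,N]\text{ and }j,k,l\leq N.
\end{equation}
Given $g,h:\NN\to\NN$, we use the abbreviations
\begin{equation*}
t:=\frac\varepsilon{20},\qquad G(n):=\max_{m\leq n}\max\{m+g(m),h(m)\},\qquad H(n):=4\cdot G(\ceil{n/t})
\end{equation*}
throughout the paper, and $H^K$ denotes the $K$-th iterate of $H$. A bound on some $M$ for which $[M,G(M)]$ is $\varepsilon$-stable is a rate of metastability for all the statements in~\cite[Theorem~4.12 and Corollary~4.13]{FK}. The size of such a rate is governed by the number of times that $g$ and $h$ are iterated.

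For a modulus of power type $p$, our results can be summarized as follows.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Under the hypotheses of~\cite{FK}, the number of iterations drops from order $\varepsilon^{-p-1}$ to order $\varepsilon^{-p}$, which is optimal. There is a corresponding bound on fluctuations (Theorem~\ref{thm:Phi}).
\item Under~(\ref{eq:W}) no data about the orbit are needed. The numbers of iterations and of fluctuations are at most $\exp(O(\varepsilon^{-p}\log(2/\varepsilon)))$ (Theorem~\ref{thm:odd}).
\item If moreover $0\in C$ and $X$ has smoothness of power type, then the number of fluctuations is polynomial in $1/\varepsilon$ (Theorem~\ref{thm:smooth}).
\item In Hilbert space, (\ref{eq:W}) alone implies that the means have bounded $2$-variation, which gives the optimal order $\varepsilon^{-2}$. The same argument bounds the $p$-variation for every linear contraction (Theorem~\ref{thm:variation}).
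\item For arbitrary nonexpansive $T$, the means are asymptotically regular with a rate $\exp(O(\log^2(2/\varepsilon)))$ (Theorem~\ref{thm:regular}).
\end{enumerate}
The Hilbert space part of (iv) extends the linear inequality of R.~Jones, I.~Ostrovskii and J.~Rosenblatt~\cite{JOR}. In Banach spaces, J.~Avigad and J.~Rute~\cite{AR} have bounded the $p$-variation for linear operators that are power bounded from above and below, while their bound for general linear contractions is $O(\varepsilon^{-p-1}\log(1/\varepsilon))$ fluctuations. The earlier rate for~(v), from~\cite[Theorem~9]{FK2}, is at least doubly exponential in a power of $1/\varepsilon$. We do not know whether (ii) and (iii) can be improved to the order $\varepsilon^{-p}$.

\section{Nonlinearity and midpoints}

This section collects three elementary facts. The first is the standard observation that one value of $\eta$ controls $D$ at all larger distances.

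\begin{lemma}\label{lem:doubling}
If $\norm y,\norm z\leq1$ and $\norm{y-z}\geq s\in(0,1]$, then we have
\begin{equation*}
D(y,z)\geq\frac{\eta(s)}{4s^2}\cdot\norm{y-z}^2.
\end{equation*}
\end{lemma}
\begin{proof}
For equally spaced points $y_0,\ldots,y_4$ on a line we have
\begin{equation*}
D(y_0,y_4)=D(y_0,y_2)+2\cdot D(y_1,y_3)+D(y_2,y_4).
\end{equation*}
By induction, $\norm{y-z}\geq2^is$ implies $D(y,z)\geq4^i\eta(s)$. Take $i$ maximal.
\end{proof}

The next lemma is the midpoint case of R.~Bruck's~\cite[Lemma~1.1]{Bruck79}, expressed in terms of our modulus.

\begin{lemma}\label{lem:midpoint}
Let $F:C\to X$ be nonexpansive. For $y,z\in C$ and $s\in(0,1]$, and with $\Delta:=(\norm{y-z}^2-\norm{Fy-Fz}^2)/4$, we have
\begin{equation*}
\norm{F\left(\frac{y+z}2\right)-\frac{Fy+Fz}2}\leq\max\left\{\frac s2,\ s\cdot\sqrt{\frac\Delta{\eta(s)}}\right\}.
\end{equation*}
\end{lemma}
\begin{proof}
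Put $w:=F((y+z)/2)$, $u:=w-Fy$ and $v:=Fz-w$. Both $u$ and $v$ have norm at most $\norm{y-z}/2\leq1$, so that $D(u,v)\leq\Delta$. The left side of the claim equals $\norm{u-v}/2$. If it is at least $s/2$, apply Lemma~\ref{lem:doubling}.
\end{proof}

By a \emph{measure} we always mean a finitely supported probability measure $\mu$ on~$\NN$, and we put $x_\mu:=\sum_k\mu(k)x_k$. Let $\sigma^l\mu$ be the translate of $\mu$ by $l$ steps to the right, and let $\mu_n$ be uniform on $\{0,\ldots,n-1\}$. Thus $S_nT^kx=x_{\sigma^k\mu_n}$. From~(\ref{eq:normalized}) we get
\begin{equation}\label{eq:slow}
\norm{S_nT^{k+j}x-S_nT^kx}\leq\frac{2j}n,\qquad\norm{S_{n'}x-S_nx}\leq2\log\frac{n'}n\quad\text{for }n\leq n'.
\end{equation}
In particular, every $\varepsilon$-fluctuation $(n,n')$ of the means has $n'\geq e^{\varepsilon/2}n$. All our stable intervals will be obtained as follows.

\begin{lemma}\label{lem:criterion}
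Consider $1\leq M\leq N$, a point $y\in C$ and a measure $\mu$ supported in $[0,tM]$. Assume $\lVert x_{\sigma^k\mu}-y\rVert\leq2t$ for all $k\leq2N$. Then
\begin{equation*}
\norm{S_nT^kx-y}\leq4t\quad\text{for all }n\in[M,N]\text{ and }k\leq N.
\end{equation*}
If we also have $\norm{T^ly-y}\leq2t$ for all $l\leq N$, then $[M,N]$ is $\varepsilon$-stable.
\end{lemma}
\begin{proof}
The point $\sum_j\mu(j)S_nT^{k+j}x=\frac1n\sum_{i<n}x_{\sigma^{k+i}\mu}$ lies within $2t$ of $S_nT^kx$ by~(\ref{eq:slow}), and within $2t$ of $y$ by assumption. Under the additional hypothesis, the norm in~(\ref{eq:stable}) is at most $4t+2t+4t<\varepsilon$, since $T^l$ is nonexpansive.
\end{proof}

\section{Convex functionals and Ces\`aro means}

In this section we show that linearity can be replaced by a convex functional on measures that decreases under translation. The division into long and short variations is familiar from~\cite{JOR,AR}. The telescoping sum in the first step is modelled on~\cite[Lemma~3.1]{ANT}. In the following proposition, $(x_k)$ can be any sequence in a normed space, and we write $s_n:=x_{\mu_n}$.

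\begin{proposition}\label{prop:variation}
Let $p\geq2$, $a>0$, $\tau\geq0$ and $L\in\NN\cup\{\infty\}$. Let $Q$ be a convex function with values in $[0,b]$, defined on the measures supported in $[0,L)$. Assume $Q(\sigma\mu)\leq Q(\mu)$ whenever both sides are defined, as well as
\begin{equation}\label{eq:Q}
Q\left(\frac{\mu+\nu}2\right)+a\cdot(\norm{x_\mu-x_\nu}-\tau)_+^p\leq\frac{Q(\mu)+Q(\nu)}2.
\end{equation}
For $1\leq n_0<\ldots<n_m\leq L/16$ we then have
\begin{equation*}
\sum_{i<m}\left(\norm{s_{n_{i+1}}-s_{n_i}}-15\tau\right)_+^p\leq47^p\cdot\frac ba.
\end{equation*}
\end{proposition}
\begin{proof}
Put $B:=(b/a)^{1/p}$, and let $J^*$ be minimal with $2^{J^*}\geq n_m$. We only consider levels $J\leq J^*+2$. All measures below are supported in $[0,2^{J^*+3})\subseteq[0,L)$.

\emph{Step 1: Haar coefficients.} Let $\beta_{j,i}$ be uniform on $[i2^j,(i+1)2^j)$, and put $d_{j,i}:=x_{\beta_{j,2i}}-x_{\beta_{j,2i+1}}$. Write $d_{j,i}=d'_{j,i}+d''_{j,i}$ with $\lVert d'_{j,i}\rVert\leq\tau$ and $\lVert d''_{j,i}\rVert=(\lVert d_{j,i}\rVert-\tau)_+$. For $1\leq r\leq J$ define
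\begin{equation*}
w_{J,r}^p:=2^{1-r}\sum_{i<2^{r-1}}\lVert d''_{J-r,i}\rVert^p,\qquad\overline Q(j,r):=2^{-r}\sum_{i<2^r}Q(\beta_{j,i}).
\end{equation*}
As $Q(\beta_{j,i})$ is non-increasing in $i$, the average $\overline Q(j,r)$ is non-increasing in $r$. With $j=J-r$, inequality~(\ref{eq:Q}) gives
\begin{equation*}
a\cdot w_{J,r}^p\leq\overline Q(j,r)-\overline Q(j+1,r-1)\leq\overline Q(j,r)-\overline Q(j+1,r).
\end{equation*}
For fixed $r$ this telescopes to $\sum_Jw_{J,r}^p\leq B^p$. By Minkowski's inequality, the numbers $W_J:=\sum_{r=1}^J2^{-(r+1)/2}w_{J,r}$ satisfy $\norm W_p\leq2B$.

\emph{Step 2: partial sums.} Let $\Lambda_{j,i}$ be the symmetric tent function of height $1$ supported on $[i2^{j+1},(i+1)2^{j+1}]$. For $0\leq n\leq2^J$, summing the Haar expansion of $x_k$ yields
\begin{equation*}
f_J(n):=2^{-J}\sum_{k<n}(x_k-s_{2^J})=\sum_{r=1}^J2^{-r-1}\sum_{i<2^{r-1}}\Lambda_{J-r,i}(n)\,d_{J-r,i}.
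\end{equation*}
Split $f_J=f_J'+f_J''$ according to $d=d'+d''$. The tents on one level do not overlap, so that $\norm{f_J'(n)}\leq\tau/2$. Let $V_p$ denote the supremum of the $\ell^p$-norms of increments along increasing sequences of arguments. We have
\begin{equation*}
V_p\Big(\sum_i\Lambda_{j,i}\,d''_{j,i}\Big)^p\leq2^{p-1}\cdot2\cdot\sum_i\lVert d''_{j,i}\rVert^p.
\end{equation*}
Indeed, each increment is a sum of at most two increments within single tents, and $V_p(\Lambda_{j,i})^p\leq2$. In view of $p\geq2$ we obtain $V_p(f_J'')\leq W_J$. Since $f_J''(0)=0$, we also get $\norm{f_J''(n)}\leq W_J$.

\emph{Step 3: short variations.} For $2^{J-1}<n\leq2^J$ we have $s_n-s_{2^J}=(2^J/n)f_J(n)$. With $R(n):=(2^J/n)f_J''(n)$ this gives
\begin{equation}\label{eq:short}
\norm{s_n-s_{2^J}-R(n)}\leq\tau.
\end{equation}
On the given range of $n$, the factor $2^J/n$ decreases within $[1,2]$, so that $\norm{R(n)}\leq2W_J$ and $V_p(R)\leq3W_J$. The increments $R(n_{i+1})-R(n_i)$ within such ranges have $\ell^p$-norm at most $3\norm W_p$, and those between different ranges have $\ell^p$-norm at most $4\norm W_p$. The total is at most $14B$.

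\emph{Step 4: long variations.} Let $J_0<J_1<\ldots$ be the levels whose ranges contain some $n_i$. Define measures by the convolutions
\begin{equation*}
\pi_0:=\mu_1,\qquad\pi_{i+1}:=\pi_i*\frac{\mu_{2^{J_i}}+\mu_{2^{J_{i+1}}}}2.
\end{equation*}
Inductively, $\pi_i$ is supported in $[0,2^{J_i+1})$. Put $v_i:=x_{\pi_i*\mu_{2^{J_{i+1}}}}-x_{\pi_i*\mu_{2^{J_i}}}$. Convexity and monotonicity of $Q$ give $Q(\pi_i*\mu_n)\leq Q(\pi_i)$, so that (\ref{eq:Q}) yields
\begin{equation*}
a\cdot(\norm{v_i}-\tau)_+^p\leq Q(\pi_i)-Q(\pi_{i+1}).
\end{equation*}
For $n=2^J$ and $k<2n$, Step~2 shows
\begin{equation*}
\norm{x_{\sigma^k\mu_n}-s_n}=4\cdot\norm{f_{J+2}(k+n)-f_{J+2}(k)-f_{J+2}(n)}\leq6\tau+8W_{J+2}.
\end{equation*}
Averaging over $k$ with respect to $\pi_i$, for both $J=J_i$ and $J=J_{i+1}$, we get
\begin{equation*}
\norm{s_{2^{J_{i+1}}}-s_{2^{J_i}}}\leq13\tau+(\norm{v_i}-\tau)_++8W_{J_i+2}+8W_{J_{i+1}+2}.
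\end{equation*}
The terms after $13\tau$ have $\ell^p$-norm at most $33B$. Now combine this with~(\ref{eq:short}) and the bound $14B$ from Step~3.
\end{proof}

With $\tau=0$ we obtain two variational inequalities, in which the standing assumptions on $C$ and $T$ play no role. The hypothesis on the norm in (b) holds for some $a>0$ exactly when $X$ has a modulus of power type $p$ (see~\cite{BCL}).

\begin{theorem}\label{thm:variation}
Let $n_0<n_1<\ldots$ be positive integers.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $T$ is any self-map of a subset of a Hilbert space that satisfies~\textup{(\ref{eq:W})}, then
\begin{equation*}
\sum_i\norm{S_{n_{i+1}}x-S_{n_i}x}^2\leq2\cdot10^4\cdot\norm x^2.
\end{equation*}
\item Assume $\norm{(y+z)/2}^p+a\norm{y-z}^p\leq(\norm y^p+\norm z^p)/2$ for all $y,z\in X$, where $p\geq2$. If $T$ is linear with $\norm T\leq1$, then
\begin{equation*}
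\sum_i\norm{S_{n_{i+1}}x-S_{n_i}x}^p\leq\frac{47^p}a\cdot\norm x^p.
\end{equation*}
\end{enumerate}
\end{theorem}
\begin{proof}
For (b) take $Q(\mu):=\norm{x_\mu}^p$. For (a) take
\begin{equation*}
Q(\mu):=\frac12\sum_{k,l}\mu(k)\mu(l)\norm{x_k+x_l}^2=\norm{x_\mu}^2+\sum_k\mu(k)\norm{x_k}^2.
\end{equation*}
The first expression and~(\ref{eq:W}) give $Q(\sigma\mu)\leq Q(\mu)$. The second shows that $Q$ is convex, is bounded by $2\norm x^2$ and satisfies~(\ref{eq:Q}) with $p=2$, $a=1/4$ and $\tau=0$.
\end{proof}

For nonlinear maps on Banach spaces we will only have approximate monotonicity, and only on suitable intervals.

\begin{definition}
An interval $I\subseteq\NN$ is \emph{monotone} (with respect to $t=\varepsilon/20$) if we have $\lVert x_{\sigma^l\mu}\rVert^2\leq\norm{x_\mu}^2+\eta(t)/2$ whenever $\mu$ and $\sigma^l\mu$ are supported in $I$.
\end{definition}

\begin{proposition}\label{prop:count}
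If $\NN$ is a union of $E$ monotone intervals, then $(S_nx)$ has at most $c\cdot E/\eta(t)$ many $\varepsilon$-fluctuations, for an absolute constant $c$.
\end{proposition}
\begin{proof}
Fix a chain of fluctuations and a monotone interval $[u,v)$, where $v=\infty$ is allowed. We count the fluctuations $(n,n')$ with $n\in[u,v)$. For $L:=v-u$ and $\mu$ supported in $[0,L)$, put
\begin{equation*}
Q(\mu):=\sup\left\{\lVert x_{\sigma^{u+l}\mu}\rVert^2\,\middle|\,l\geq0\text{ and }\sigma^l\mu\text{ is supported in }[0,L)\right\}.
\end{equation*}
We have $Q(\sigma\mu)\leq Q(\mu)\leq1$. The function $Q$ is convex, because a shift that is admissible for a proper convex combination is admissible for its constituents. It exceeds $\norm{x_{\sigma^u\mu}}^2$ by an amount in $[0,\eta(t)/2]$. By~(\ref{eq:eta}) and Lemma~\ref{lem:doubling}, any $y,z$ in the unit ball with $\norm{y-z}\geq t$ satisfy
\begin{equation*}
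D(y,z)-\frac{\eta(t)}2\geq\frac{D(y,z)}2\geq\frac{\eta(t)}{8t^2}\cdot\norm{y-z}^2.
\end{equation*}
So Proposition~\ref{prop:variation} applies to the sequence $(x_{u+k})_k$, with $p=2$, $b=1$, $\tau=t$ and $a=\eta(t)/(8t^2)$. If $2u/t\leq n<n'\leq L/16$, then~(\ref{eq:slow}) turns the fluctuation into $\norm{S_{n'}T^ux-S_nT^ux}\geq18t$. There are at most $8\cdot47^2/(9\eta(t))$ fluctuations of this kind.

At most one fluctuation has $n\leq L/16<n'$. Each of the others has $n\in[u,2u/t]$, or it has $n>2u/t$ and $n>L/16$, which forces $n\in[v/32,v]$. By~(\ref{eq:slow}) their number is at most $2+2\varepsilon^{-1}\log(64/t)$. This is $O(1/\eta(t))$, as $\eta(t)\leq t^2/4$.
\end{proof}

To get uniformity in the starting index, we use G.~Birkhoff's~\cite{Birkhoff} argument with points of minimal norm (cf.~\cite{KL} for its quantitative form in the linear case).

\begin{lemma}\label{lem:Birkhoff}
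Let $K:=\floor{2/\eta(t)}+1$. Consider $n_0\geq1$ and $n_j:=H^j(n_0)$, and assume that $[n_0,n_K]$ is monotone. Then there are a positive $M\leq n_K$ and a measure $\rho$ supported in $[n_0,tM]$ such that, for all $k\leq2G(M)$, the measure $\sigma^k\rho$ is supported in $[n_0,n_K]$ and $\lVert x_{\sigma^k\rho}-x_\rho\rVert<t$.
\end{lemma}
\begin{proof}
Let $r_j$ be the minimum of $\norm{x_\mu}^2$ over the measures supported in $[n_0,n_j]$. These numbers form a non-increasing sequence in $[0,1]$, so that some $j<K$ has $r_j-r_{j+1}<\eta(t)/2$. Let $\rho$ attain $r_j$, and put $M:=\ceil{n_j/t}$. We have $n_j+2G(M)\leq n_{j+1}$. For $k\leq2G(M)$, the measure $(\rho+\sigma^k\rho)/2$ is thus supported in $[n_0,n_{j+1}]$. Together with monotonicity this gives
\begin{equation*}
D(x_\rho,x_{\sigma^k\rho})\leq r_j+\frac{\eta(t)}4-r_{j+1}<\eta(t),
\end{equation*}
and (\ref{eq:eta}) yields the claim.
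\end{proof}

\section{Ces\`aro means and asymptotic isometry}

We now work under the hypothesis of~\cite{FK}. That is, we are given a map $A$ such that all $\delta>0$ and $g,h:\NN\to\NN$ admit an $N\leq A(\delta,g,h)$ with
\begin{equation}\label{eq:A}
|\alpha^i_m-\alpha^i_n|<\delta\quad\text{for all }m,n\in[N,N+g(N)]\text{ and }i\leq h(N).
\end{equation}
We also use an inequality of Bruck~\cite[Theorem~2.1]{Bruck81}, which is made explicit in \cite[Proposition~2.8]{FK}. It provides a strictly increasing $\gamma:[0,\infty)\to[0,\infty)$ with $\gamma(0)=0$, depending only on $X$, such that
\begin{equation}\label{eq:Bruck}
\gamma\left(\norm{F\Big(\sum_i\lambda_iy_i\Big)-\sum_i\lambda_iFy_i}\right)\leq\max_{i,j}\left(\norm{y_i-y_j}-\norm{Fy_i-Fy_j}\right)
\end{equation}
for every nonexpansive $F:C\to C$ and every convex combination of points $y_i\in C$. This inequality is not used in the other sections.

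\begin{definition}
With $K:=\floor{2/\eta(t)}+1$ and $\delta:=\gamma(\eta(t)/4)$, we set
\begin{equation*}
\Phi(\varepsilon,g,h):=H_*\big(A(\delta,H_*,H_*)\big)\quad\text{for}\quad H_*(n):=H^K(n+1).
\end{equation*}
\end{definition}

\begin{theorem}\label{thm:Phi}
\textup{(a)} If $A$ validates~\textup{(\ref{eq:A})}, then $[M,G(M)]$ is $\varepsilon$-stable for some $M\leq\Phi(\varepsilon,g,h)$.

\textup{(b)} If the sequence $n\mapsto(\alpha^i_n)_i\in\ell^\infty$ has fewer than $E$ many $\delta$-fluctuations, then $(S_nx)$ has at most $c\cdot E/\eta(t)$ many $\varepsilon$-fluctuations.
\end{theorem}
\begin{proof}
Suppose that $I$ is an interval with $|\alpha^i_m-\alpha^i_n|<\delta$ whenever $m,n,m+i\in I$. If $\mu$ and $\sigma^l\mu$ are supported in $I$, then (\ref{eq:Bruck}) for $F=T^l$ gives
\begin{equation}\label{eq:affine}
\norm{T^lx_\mu-x_{\sigma^l\mu}}<\eta(t)/4.
\end{equation}
Since $\norm{T^lx_\mu}\leq\norm{x_\mu}$, it follows that $I$ is monotone.

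For (a), take $N\leq A(\delta,H_*,H_*)$ as in~(\ref{eq:A}), and put $n_0:=N+1$. The preceding observation applies to $I=[n_0,H_*(N)]=[n_0,H^K(n_0)]$. Lemma~\ref{lem:Birkhoff} provides $M\leq H_*(N)\leq\Phi(\varepsilon,g,h)$ and $\rho$. By~(\ref{eq:affine}) we get $\norm{T^lx_\rho-x_\rho}\leq2t$ for $l\leq G(M)$. Now apply Lemma~\ref{lem:criterion} with $y=x_\rho$.

For (b), start at $0$ and begin a new interval whenever the distance in $\ell^\infty$ from the value at the current left endpoint reaches $\delta$. This produces at most $E$ intervals. They have the property above, since $\alpha^i_n$ is non-increasing in $n$. So Proposition~\ref{prop:count} applies.
\end{proof}

In comparison, the rate in~\cite[Definition~4.11]{FK} iterates a modification of $g$ and $h$ on the order of $1/(\varepsilon\cdot\eta(\varepsilon))$ times, up to constants, both inside and outside the call to~$A$. We have saved the factor $1/\varepsilon$. No further power of $\varepsilon$ can be saved, as a linear example shows (cf.~the lower bounds in~\cite{AR}).

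\begin{remark}\label{rem:optimal}
Let $p\geq2$, and choose positive integers $M_1<\ldots<M_K$ for any $K\geq1$. On the complex space $\ell^p_K$, let $T$ rotate the $j$-th coordinate by $\pi/M_j$, and let all coordinates of $x$ be $K^{-1/p}$. As $T$ is an isometry, we can take $A=0$ and $E=1$. The $j$-th coordinate of $K^{1/p}S_nx$ has modulus
\begin{equation*}
\frac{|\sin(n\pi/2M_j)|}{n\sin(\pi/2M_j)},
\end{equation*}
which is at least $2/\pi$ for $n\leq M_j$ and at most $1/4$ for $n\geq4M_j$. Put $\varepsilon:=K^{-1/p}/3$. For $M_j=4^j$ we find $K=(3\varepsilon)^{-p}$ many $\varepsilon$-fluctuations. If $G(n)\geq8n$ for all $n$, take instead $M_0=0$ and $M_j=\floor{G(M_{j-1}+1)/4}$. Then no $[M,G(M)]$ with $M\leq M_K$ is $\varepsilon$-stable. The first choice also shows that the exponents in Theorem~\ref{thm:variation} cannot be lowered.
\end{remark}

\section{Ces\`aro means and odd maps}\label{sect:odd}

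In this section we assume~(\ref{eq:W}) and prove Theorem~\ref{thm:main}. As in~\cite{BBR}, we exploit that $\norm{T^ky+T^{k+l}y}$ is non-increasing in $k$. If $T^ly$ is far from $y$, then all midpoints $(T^ky+T^{k+l}y)/2$ are noticeably shorter than $y$. We can therefore wait until $\norm{T^ky-T^{k+l}y}$ has almost stopped decreasing, and start a new orbit from the midpoint at that time. The new orbit follows an average of the old one. Since each stage works with an exact orbit, the errors merely add up.

\begin{definition}\label{def:K}
For $t=\varepsilon/20$ we put
\begin{equation*}
d:=\floor*{\frac1{\eta(t)}}+1,\qquad P:=\floor*{\frac1{\eta(t/d)}}+1,\qquad K(\varepsilon):=(3P)^d.
\end{equation*}
\end{definition}

\begin{proposition}\label{prop:lacunary}
Consider intervals $[M_j,N_j]$ of positive integers for $1\leq j\leq K(\varepsilon)$, with $M_{j+1}\geq4N_j/t$. At least one of them is $\varepsilon$-stable.
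\end{proposition}
\begin{proof}
Assume the contrary, and put $\theta:=t/d$. For $i=0,\ldots,d$ we will construct a point $y\in C$, a measure $\nu$ and a block $[u,v]\subseteq[1,K(\varepsilon)]$ of $(3P)^{d-i}$ indices such that
\begin{enumerate}[label=(\alph*)]
\item $\norm y^2\leq1-i\cdot\eta(t)$,
\item $\nu$ is supported in $[0,tM_u]$,
\item $\norm{T^ky-x_{\sigma^k\nu}}\leq i\cdot\theta$ for all $k\leq2N_v$.
\end{enumerate}
For $i=d$, statement (a) is a contradiction. For $i=0$ we take $y=x$, the unit mass at $0$ and the full block.

Suppose that the data are given for some $i<d$. There is an $l\leq2N_u$ with $\norm{T^ly-y}>t$. Otherwise (b), (c) and Lemma~\ref{lem:criterion} would make $[M_u,N_u]$ an $\varepsilon$-stable interval. The numbers
\begin{equation*}
c_k:=\frac14\cdot\norm{T^ky-T^{k+l}y}^2\in[0,1]
\end{equation*}
are non-increasing. Put $w:=(3P)^{d-i-1}$. In view of $P(w+1)<3Pw$, the indices $u+j(w+1)$ with $0\leq j\leq P$ lie in $[u,v]$. Hence there is an $r$ with $u\leq r$ and $r+w+1\leq v$ such that
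\begin{equation}\label{eq:plateau}
c_{N_r}-c_{N_{r+w+1}}\leq\frac1P<\eta(\theta).
\end{equation}
As the data for $i+1$ we take the block $[r+1,r+w]$ together with
\begin{equation*}
y':=\frac{T^{N_r}y+T^{N_r+l}y}2\in C,\qquad\nu':=\frac{\sigma^{N_r}\nu+\sigma^{N_r+l}\nu}2.
\end{equation*}
From (\ref{eq:W}), (\ref{eq:normalized}) and~(\ref{eq:eta}) we get
\begin{equation*}
\norm{y'}^2\leq\norm{\frac{y+T^ly}2}^2\leq\norm y^2-\eta(t),
\end{equation*}
which yields (a). The support of $\nu'$ is bounded by $tM_u+N_r+2N_u\leq4N_r\leq tM_{r+1}$, which yields (b). To verify (c), consider $k\leq2N_{r+w}$ and note
\begin{equation*}
N_r+k+l\leq5N_{r+w}\leq N_{r+w+1}\leq N_v.
\end{equation*}
By~(\ref{eq:plateau}) we have $c_{N_r}-c_{N_r+k}<\eta(\theta)$. So Lemma~\ref{lem:midpoint} for $F=T^k$ gives
\begin{equation*}
\norm{T^ky'-\frac{T^{N_r+k}y+T^{N_r+k+l}y}2}\leq\theta.
\end{equation*}
By (c) for $i$, the midpoint in this inequality lies within $i\cdot\theta$ of $x_{\sigma^k\nu'}$. This completes the construction.
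\end{proof}

The following is the explicit form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:odd}
Assume that $T$ satisfies~\textup{(\ref{eq:W})}.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The interval $[M,G(M)]$ is $\varepsilon$-stable for some $M\leq H^{K(\varepsilon)}(1)$.
\item The sequence $(S_nx)$ has fewer than $(\ceil{2\varepsilon^{-1}\log(80/\varepsilon)}+1)\cdot K(\varepsilon)$ many $\varepsilon$-fluctuations.
\item The means $S_nT^kx$ converge to a fixed point of $T$, uniformly in $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), apply the proposition to $M_j:=\ceil{H^{j-1}(1)/t}$ and $N_j:=G(M_j)$, and note $M_j\leq4N_j=H^j(1)$.

For (b), put $z:=\ceil{2\varepsilon^{-1}\log(4/t)}$. By~(\ref{eq:slow}), any $z$ successive fluctuations increase the index by a factor of at least $4/t$. From a chain of $(z+1)K(\varepsilon)$ fluctuations we could keep every $(z+1)$-th one. This would give $K(\varepsilon)$ intervals as in the proposition, none of them $\varepsilon$-stable.

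For (c), observe that each $\varepsilon$ admits an $M$ such that $[M,N]$ is $\varepsilon$-stable for all $N\geq M$. Otherwise we could successively choose intervals that contradict the proposition. Thus the inequality in~(\ref{eq:stable}) holds for all $m,n\geq M$ and all $j,k,l$. The case $l=0$ gives convergence to a point of $C$, uniformly in $k$. The case $l=1$ shows that this point is fixed.
\end{proof}

We close this section with two examples that concern its hypotheses.

\begin{remark}\label{rem:not-isometric}
Outside Hilbert space, (\ref{eq:W}) does not imply asymptotic isometry. Fix $1<r<2$. Divide $\NN$ into random intervals $I$, by cutting between $k$ and $k+1$ with probability $1/(k+2)$, independently for all $k$. Let $X$ be the completion of the finitely supported sequences under $\norm y^r:=\EE\sum_I\norm{y|_I}_2^r$. As a subspace of $L^r(\ell^r(\ell^2))$, it is uniformly convex. The right shift $T$ is a linear contraction, since the probabilities decrease and the removal of a cut cannot increase the sum. For the first unit vector $x$ we get
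\begin{equation*}
(\alpha_n^i)^r=2-(2-2^{r/2})\cdot\frac{n+1}{n+i+1},
\end{equation*}
which does not converge uniformly in $i$.
\end{remark}

\begin{remark}
In contrast to Theorem~\ref{thm:variation}(a), condition (\ref{eq:W}) on an arbitrary set does not suffice in $L^r$ for $1<r<2$. Take pairwise disjoint sets $U_j,V_j$ of measure one, and divide $\NN$ into consecutive blocks of rapidly growing length. For $k$ in the $j$-th block let $x_k:=a\cdot1_{U_j}+\xi_k$, where these $\xi_k$ are independent random signs on $V_j$ and vanish elsewhere. For $k\neq m$, the value $\norm{x_k+x_m}^r$ is $2^ra^r+2^{r-1}$ within a block and $2a^r+2$ otherwise. The two agree for $a^r=(2-2^{r-1})/(2^r-2)$. Then $x_k\mapsto x_{k+1}$ satisfies~(\ref{eq:W}) on $\{x_k\,|\,k\in\NN\}$, but the means diverge.
\end{remark}

\section{Polynomial bounds in smooth spaces}

We keep assumption~(\ref{eq:W}) and suppose $0\in C$, which is automatic for odd maps. We also suppose that $X$ is $q$-uniformly smooth for some $q\in(1,2]$. Write $y^*$ for the functional with $y^*(y)=\norm y^2=\norm{y^*}^2$. The smoothness assumption provides a constant $\kappa\geq1$ such that
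\begin{equation}\label{eq:smooth}
\norm y^2+2y^*(z)\leq\norm{y+z}^2\leq\norm y^2+2y^*(z)+\kappa\norm z^q\quad\text{for }\norm y,\norm z\leq1.
\end{equation}
Our aim is to show that an interval is monotone as soon as $\norm{x_k}$ is almost constant on it. The proof combines a finite version of T.~Figiel's~\cite{Figiel} lemma on isometries with the averaging of derivatives, an idea that goes back to J.~Lindenstrauss~\cite{Lindenstrauss}. As in~\cite{Bruck81}, random sampling limits the number of points involved.

\begin{definition}
For $\theta\in(0,1]$ we put
\begin{equation*}
n:=\ceil*{\left(\frac{4\kappa}\theta\right)^{1/(q-1)}},\qquad\lambda:=\left(\frac{\eta(\theta)}{4\kappa n^q}\right)^{1/(q-1)},\qquad\omega(\theta):=\frac{\lambda\cdot\eta(\theta)}4.
\end{equation*}
\end{definition}

\begin{lemma}\label{lem:linearize}
Let $F:C\to C$ satisfy $\norm{Fy\pm Fz}\leq\norm{y\pm z}$ for both signs. Let $Y$ be a random element of $C$ with finitely many values $y$, each of which satisfies $\norm y^2-\norm{Fy}^2\leq\omega(\theta)$. Then we have $\norm{\EE FY}^2\leq\norm{\EE Y}^2+3\theta$.
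\end{lemma}
\begin{proof}
For a value $y$ of $Y$ and $z\in C$, apply the lower bound from~(\ref{eq:smooth}) to $Fy\pm Fz$ and the upper bound to $y\pm z$. The two signs together yield
\begin{equation}\label{eq:Figiel}
\left|(Fy)^*(Fz)-y^*(z)\right|\leq\frac{\omega(\theta)+\kappa\norm z^q}2.
\end{equation}
Now let $y_1,\ldots,y_n$ be values of $Y$, possibly with repetitions. For $s\in[0,\lambda]^n$ put $z(s):=\sum_is_iy_i$. Since $n\lambda\leq1$ and $0\in C$, we have $z(s)\in C$ and $\norm{z(s)}\leq n\lambda$. Let $v_i$ be the average of
\begin{equation*}
\lambda^{-1}\cdot\left(Fz(s)|_{s_i=\lambda}-Fz(s)|_{s_i=0}\right)
\end{equation*}
over the remaining coordinates. Clearly $\norm{v_i}\leq\norm{y_i}$. For a functional $\psi$ of norm one, $\psi(v_i)$ is the mean value of the $i$-th partial derivative of the Lipschitz function $s\mapsto\psi(Fz(s))$ on the cube. By Rademacher's theorem, the sum of these partial derivatives is almost everywhere the derivative in direction $(1,\ldots,1)$. The latter is bounded by $\norm{\sum_iy_i}$, so that we get
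\begin{equation*}
\Big\lVert\sum_iv_i\Big\rVert\leq\Big\lVert\sum_iy_i\Big\rVert.
\end{equation*}
From (\ref{eq:smooth}) and two applications of~(\ref{eq:Figiel}) we obtain
\begin{equation*}
\norm{\frac{v_i+Fy_i}2}^2\geq(Fy_i)^*(v_i)\geq\norm{y_i}^2-\frac{\omega(\theta)+\kappa(n\lambda)^q}\lambda=\norm{y_i}^2-\frac{\eta(\theta)}2.
\end{equation*}
Thus $D(v_i,Fy_i)<\eta(\theta)$ and hence $\norm{v_i-Fy_i}<\theta$. We conclude
\begin{equation}\label{eq:n-points}
\Big\lVert\frac1n\sum_iFy_i\Big\rVert^2\leq\Big\lVert\frac1n\sum_iy_i\Big\rVert^2+2\theta.
\end{equation}

Finally, let $Y_1,\ldots,Y_n$ be independent copies of $Y$. The points $(Y_1+\ldots+Y_j+(n-j)\EE Y)/n$ form a martingale in the unit ball, with increments of norm at most $2/n\leq1$. Applying~(\ref{eq:smooth}) to each step, we find
\begin{equation*}
\EE\Big\lVert\frac1n\sum_iY_i\Big\rVert^2\leq\norm{\EE Y}^2+n\kappa\left(\frac2n\right)^q\leq\norm{\EE Y}^2+\theta.
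\end{equation*}
The claim follows from~(\ref{eq:n-points}) and Jensen's inequality.
\end{proof}

\begin{theorem}\label{thm:smooth}
Under the assumptions of this section, put $E:=\floor{1/\omega(\eta(t)/6)}+1$ and $K:=\floor{2/\eta(t)}+1$. Then $(S_nx)$ has at most $c\cdot E/\eta(t)$ many $\varepsilon$-fluctuations. Furthermore, some $M\leq H^{EK}(1)$ satisfies
\begin{equation*}
\norm{S_mT^jx-S_nT^kx}<\varepsilon\quad\text{for all }m,n\in[M,G(M)]\text{ and }j,k\leq G(M).
\end{equation*}
If $\eta$ has power type $p$, then both $E/\eta(t)$ and $EK$ are $O(\varepsilon^{-e})$, where
\begin{equation*}
e=p+pq'(p+q'-1)\quad\text{with}\quad q'=\frac q{q-1}.
\end{equation*}
\end{theorem}
\begin{proof}
Put $\theta:=\eta(t)/6$. Since $\norm{x_k}^2\in[0,1]$ is non-increasing, $\NN$ is a union of at most $E$ intervals on which it varies by at most $\omega(\theta)$. Lemma~\ref{lem:linearize} for $F=T^l$ shows that these intervals are monotone. So the first claim follows from Proposition~\ref{prop:count}. Among the numbers $H^j(1)$ with $j\leq EK$, some $K+1$ consecutive ones lie in the same interval. Lemma~\ref{lem:Birkhoff} and the first part of Lemma~\ref{lem:criterion} yield the second claim. For the last one, note that $\omega(\theta)$ has the order of $(\eta(\theta)/n)^{q'}$, which is that of $\theta^{q'(p+q'-1)}$, while $\theta$ has the order of $\varepsilon^p$.
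\end{proof}

This covers $L^r$ for all $1<r<\infty$, with $p=\max\{r,2\}$ and $q=\min\{r,2\}$. For $r\geq2$ the exponent is $e=2r^2+3r$.

\section{A rate of asymptotic regularity}

The device of restarting orbits at midpoints is also useful without~(\ref{eq:W}). In this last section, $T$ is any nonexpansive self-map of a convex subset $C$ of the unit ball. Bruck~\cite{Bruck81} has proved that $\norm{TS_nx-S_nx}\to0$, and an explicit rate is given in~\cite{FK2}. We obtain a rate that is quasi-polynomial for moduli of power type.

\begin{theorem}\label{thm:regular}
For $\varepsilon\in(0,1]$ put
\begin{equation*}
J:=\ceil*{\frac{4\log(12/\varepsilon)}{\eta(1)}},\qquad\theta:=\frac\varepsilon{6J},\qquad P:=\ceil*{\frac4{\eta(\theta)}}.
\end{equation*}
Then $\norm{TS_nx-S_nx}\leq\varepsilon$ holds for all $x\in C$ and all $n\geq12P^J/\varepsilon$.
\end{theorem}
\begin{proof}
Let $i_1,i_2,\ldots$ be independent and uniform on $\{0,\ldots,n-1\}$. The random points
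\begin{equation*}
Z_j(k):=2^{-j}\sum_{m=1}^{2^j}x_{k+i_m}
\end{equation*}
have expectation $S_nT^kx$. A prime will indicate the independent copy that is formed from the next $2^j$ indices, so that $Z_{j+1}=(Z_j+Z_j')/2$.

We first estimate the sampling error. For any $u,v\in X$, one of $\norm{u\pm v}$ is at least $R:=\max\{\norm u,\norm v\}$. By homogeneity, this gives $D(u,v)+D(u,-v)\geq\eta(1)R^2$. Apply this to two independent copies of the symmetric variable $U_j:=(Z_j(k)-Z_j'(k))/2$, whose mean is distributed like $U_{j+1}$. We get
\begin{equation*}
\EE\norm{U_{j+1}}^2\leq\left(1-\frac{\eta(1)}2\right)\cdot\EE\norm{U_j}^2.
\end{equation*}
By Jensen's inequality, it follows that every $k$ satisfies
\begin{equation}\label{eq:sampling}
\EE\norm{Z_J(k)-S_nT^kx}\leq2\cdot\EE\norm{U_J}\leq2e^{-J\eta(1)/4}\leq\frac\varepsilon6.
\end{equation}

For $j\leq J$ we now construct a number $k_j\leq P^J-P^{J-j}$ and a random point $Y_j\in C$, depending on $i_1,\ldots,i_{2^j}$, such that
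\begin{equation}\label{eq:tracking}
\EE\norm{T^lY_j-Z_j(k_j+l)}\leq j\cdot\theta\quad\text{for all }l\leq P^{J-j}.
\end{equation}
Start with $k_0:=0$ and $Y_0:=x_{i_1}$. In the step, put $L:=P^{J-j-1}$. The numbers $c_l:=\EE\lVert T^lY_j-T^lY_j'\rVert^2/4\in[0,1]$ are non-increasing. So there is an $r\in\{0,L,\ldots,(P-1)L\}$ with $c_r-c_{r+L}\leq1/P$. We set
\begin{equation*}
k_{j+1}:=k_j+r,\qquad Y_{j+1}:=\frac{T^rY_j+T^rY_j'}2.
\end{equation*}
For $l\leq L$, Lemma~\ref{lem:midpoint} and the concavity of the square root give
\begin{equation*}
\EE\norm{T^lY_{j+1}-\frac{T^{r+l}Y_j+T^{r+l}Y_j'}2}\leq\frac\theta2+\frac\theta{\sqrt{P\cdot\eta(\theta)}}\leq\theta.
\end{equation*}
Together with~(\ref{eq:tracking}) for $j$, this yields~(\ref{eq:tracking}) for $j+1$.

For $l\in\{0,1\}$, we can combine (\ref{eq:tracking}), (\ref{eq:sampling}) and~(\ref{eq:slow}) to obtain
\begin{equation*}
\EE\norm{T^lY_J-S_nx}\leq J\theta+\frac\varepsilon6+\frac{2P^J}n\leq\frac\varepsilon2.
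\end{equation*}
The theorem follows, as $\norm{TS_nx-S_nx}\leq\norm{S_nx-Y_J}+\norm{TY_J-S_nx}$.
\end{proof}

\noindent
{\bf Final Comment:} The orders of growth in Theorems~\ref{thm:variation} and~\ref{thm:Phi} are optimal in the sense of Remark~\ref{rem:optimal}. For Theorems~\ref{thm:odd} and~\ref{thm:smooth} we have no lower bound beyond the linear one, of order $\varepsilon^{-p}$. In particular, it remains open whether odd nonexpansive maps admit a polynomial bound on fluctuations without any smoothness assumption.

\begin{thebibliography}{99}

\bibitem{ANT} T.~Austin, A.~Naor and R.~Tessera, \emph{Sharp quantitative nonembeddability of the Heisenberg group into superreflexive Banach spaces}, Groups Geom. Dyn. \textbf{7} (2013), 497--522.

\bibitem{AR} J.~Avigad and J.~Rute, \emph{Oscillation and the mean ergodic theorem for uniformly convex Banach spaces}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 1009--1027.

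\bibitem{Baillon} J.-B.~Baillon, \emph{Quelques propri\'et\'es de convergence asymptotique pour les contractions impaires}, C.~R. Acad. Sci. Paris \textbf{283} (1976), A587--A590.

\bibitem{BBR} J.-B.~Baillon, R.~E.~Bruck and S.~Reich, \emph{On the asymptotic behavior of nonexpansive mappings and semigroups in Banach spaces}, Houston J. Math. \textbf{4} (1978), 1--9.

\bibitem{BCL} K.~Ball, E.~A.~Carlen and E.~H.~Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. \textbf{115} (1994), 463--482.

\bibitem{BT} H.~H.~Bauschke and T.~T.~Tung, \emph{Ces\`aro means of firmly nonexpansive iterates need not converge strongly}, 2026, arXiv:2605.25491.

\bibitem{Birkhoff} G.~Birkhoff, \emph{The mean ergodic theorem}, Duke Math. J. \textbf{5} (1939), 19--20.

\bibitem{Bruck79} R.~E.~Bruck, \emph{A simple proof of the mean ergodic theorem for nonlinear contractions in Banach spaces}, Israel J. Math. \textbf{32} (1979), 107--116.

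\bibitem{Bruck81} R.~E.~Bruck, \emph{On the convex approximation property and the asymptotic behavior of nonlinear contractions in Banach spaces}, Israel J. Math. \textbf{38} (1981), 304--314.

\bibitem{Figiel} T.~Figiel, \emph{On nonlinear isometric embeddings of normed linear spaces}, Bull. Acad. Polon. Sci. \textbf{16} (1968), 185--188.

\bibitem{FK} A.~Freund and U.~Kohlenbach, \emph{Bounds for a nonlinear ergodic theorem for Banach spaces}, 2021, arXiv:2108.08555.

\bibitem{FK2} A.~Freund and U.~Kohlenbach, \emph{R.~E.~Bruck, proof mining and a rate of asymptotic regularity for ergodic averages in Banach spaces}, 2022, arXiv:2204.04100.

\bibitem{JOR} R.~L.~Jones, I.~V.~Ostrovskii and J.~M.~Rosenblatt, \emph{Square functions in ergodic theory}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 267--305.

\bibitem{KM} K.~Kobayasi and I.~Miyadera, \emph{On the strong convergence of the Ces\`aro means of contractions in Banach spaces}, Proc. Japan Acad. Ser.~A \textbf{56} (1980), 245--249.

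\bibitem{Kohlenbach} U.~Kohlenbach, \emph{On the asymptotic behavior of odd operators}, J. Math. Anal. Appl. \textbf{382} (2011), 615--620.

\bibitem{KL} U.~Kohlenbach and L.~Leu\c{s}tean, \emph{A quantitative mean ergodic theorem for uniformly convex Banach spaces}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 1907--1915.

\bibitem{KS} U.~Kohlenbach and P.~Safarik, \emph{Fluctuations, effective learnability and metastability in analysis}, Ann. Pure Appl. Logic \textbf{165} (2014), 266--304.

\bibitem{Lindenstrauss} J.~Lindenstrauss, \emph{On nonlinear projections in Banach spaces}, Michigan Math. J. \textbf{11} (1964), 263--287.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{Safarik} P.~Safarik, \emph{A quantitative nonlinear strong ergodic theorem for Hilbert spaces}, J. Math. Anal. Appl. \textbf{391} (2012), 26--37.

\bibitem{Wittmann} R.~Wittmann, \emph{Mean ergodic theorems for nonlinear operators}, Proc. Amer. Math. Soc. \textbf{108} (1990), 781--788.

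\end{thebibliography}

\end{document}
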